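# A short construction of the modified wave operator for the Vlasov–Maxwell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bigorgne proved that every sufficiently regular scattering state of the three-dimensional Vlasov–Maxwell system is attained by a unique solution. We give a short proof, for the same class of large, non-compactly supported data and with all the weighted estimates. The main step is to subtract from the field the boosted Coulomb fields of the particles and then differentiate along the scaling vector field. This yields an $L^2$ estimate without loss of derivatives, and the solution follows from one contraction argument.

## 1. Introduction

Write $v^0=\langle v\rangle$, $\hat v=v/v^0$, $F=(E,B)$ and $K_F=E+\hat v\times B$. The Vlasov–Maxwell system is

$$\mathbf T_Ff:=\partial_tf+\hat v\cdot\nabla_xf+K_F\cdot\nabla_vf=0,$$

$$\partial_tE=\operatorname{curl}B-j,\qquad \partial_tB=-\operatorname{curl}E,\qquad \operatorname{div}E=\rho,\qquad\operatorname{div}B=0,$$

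with source $(\rho,j)=J(f)=\int(1,\hat v)f\,dv$.

Solutions with small $f$ exhibit modified scattering. This is due to Bigorgne [2] and, for small compactly supported data, to Pankavich and Ben-Artzi [15], whose proof was shortened by Breton [5].

The converse problem is to construct a solution from its scattering state. For Vlasov–Poisson it was solved in [8]; see also [3]. For Vlasov–Maxwell it is the main theorem of Bigorgne [1, Theorem 1.8], which is combined there with [2] to obtain the scattering map. To my knowledge, [1] contains the only existing proof, and later work such as [14] relies on it. We give a new proof that uses no result of [1] or [2].

### 1.1. The theorem

Set

$$r=|x|,\quad \omega=x/r,\quad u=t-r,\quad\sigma=t+r,\quad z=x-t\hat v,\quad y_\perp=y-(y\cdot\omega)\omega .$$

The radiative component of $F$ is $\underline\alpha(F)=-(E-\omega\times B)_\perp$.

**Data.** Fix $N\ge8$, $\epsilon>0$ and $\Lambda\ge1$. The data are a function $f_\infty(z,v)$ and a field $\underline\alpha^\infty(u,\omega)$ tangent to $\mathbb S^2$, with

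$$\langle z\rangle^{N+12}\langle v\rangle^{25+|\kappa_v|}\,|\partial_z^{\kappa_z}\partial_v^{\kappa_v}f_\infty|\le\sqrt\epsilon\qquad(|\kappa_z|+|\kappa_v|\le N+1),\tag{1}$$

$$\iint\langle u\rangle^{2+2i}\,|\partial_u^i\nabla_\omega^k\underline\alpha^\infty|^2\,d\omega\,du\le\Lambda\qquad(i+k\le N+1,\ i\le N).\tag{2}$$

**Asymptotic objects.** Let $m(v)=\int f_\infty\,dz$ and $Q=\int m\,dv$. Define $\varrho(\hat v)=\langle v\rangle^5m(v)$, extended by zero outside the unit ball.

A unit charge moving along $x=t\hat v$ has the boosted Coulomb field $F_v(x-t\hat v)$, where

$$F_v=(E_v,\ \hat v\times E_v),\qquad E_v(y)=\frac{v^0\,y}{4\pi\,(|y|^2+(v\cdot y)^2)^{3/2}}.$$

Hence the self-similar field

$$F^s(t,x)=\int F_v(x-t\hat v)\,m(v)\,dv$$

has source $J^s=t^{-3}\varrho(x/t)(1,x/t)$. Inside the light cone, $F^s$ is the retarded field of $J^s$. So $\mathbb F(v)=F^s(1,\hat v)$ is the field $\mathbb F[f_\infty]$ of [1], defined there by the retarded integral. Put

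$$c(v)=-(\nabla_v\hat v)\,K_{\mathbb F(v)},\qquad g(t,z,v)=f\big(t,\,z+t\hat v+c(v)\log t,\,v\big).$$

As in [1], let $F^{\rm as}$ solve Maxwell's equations on $t\ge1$ with source $J^s$ and data $(\nabla\Delta^{-1}\varrho,0)$. Let $\bar F$ be the Coulomb field $(Qx/4\pi r^3,0)$ times a cutoff in $u$, equal to $1$ for $u\le-2$ and to $0$ for $u\ge-1$.

**Constraints.** Put

$$M(\omega)=\int_{\mathbb R}\underline\alpha^\infty\,du,\qquad I(\omega)=\int_0^1\frac{2s}{1+s}\,\underline\alpha(F^s)(1,s\omega)\,ds .$$

After the substitution $s=\tau/\langle\tau\rangle$, the two constraint equations that define a scattering state in [1] are, on the unit sphere,

$$\operatorname{div}(M+I)=\frac Q{2\pi}-2\int_0^1s^2\varrho(s\omega)\,ds,\qquad\operatorname{curl}(M+I)=0.\tag{3}$$

**Energies.** Let $Z$ range over the translations $\partial_t,\partial_{x_k}$ and the homogeneous vector fields

$$\Omega_{ij}=x_i\partial_{x_j}-x_j\partial_{x_i},\qquad\Omega_{0k}=t\partial_{x_k}+x_k\partial_t,\qquad S=t\partial_t+x\cdot\nabla_x.$$

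Define

$$W(F)=(E,\ B,\ x\cdot E,\ tE+x\times B,\ x\cdot B,\ tB-x\times E),$$

$$W_n(F)=\sum_{|\gamma|\le n}|Z^\gamma W(F)|,\qquad\mathcal E_n[F](t)=\|W_n(F)(t)\|^2_{L^2_x}.$$

The conformal energy density of [1] equals $2|W(F)|^2$, and $\mathcal E_n$ is equivalent to the energy $\mathcal E^K_n$ used there.

**Theorem.** *There is $C_0=C_0(N)$ with the following property. Assume (1) and (2), let $L=\sqrt{\Lambda+\epsilon}$, and let $T\ge2$ satisfy*

$$e^{C_0L}\,\epsilon\le\sqrt T.\tag{4}$$

*(a) There is a classical solution $(f,F)$ on $[T,\infty)$ such that*

$$g(t)\to f_\infty\ \text{ uniformly},\qquad \lim_{r\to\infty}r\,\underline\alpha(F)(r+u,r\omega)=\underline\alpha^\infty(u,\omega)\ \text{ for all }u,\omega.\tag{5}$$

*The derivatives of $F$ of order at most $N$ are bounded in $L^2_x$. For $\kappa_t+|\kappa_z|+|\kappa_v|\le N$,*

$$\big\|\langle z\rangle^{N+8-|\kappa_v|}\langle v\rangle^{15+|\kappa_v|}\,\partial_t^{\kappa_t}\partial_z^{\kappa_z}\partial_v^{\kappa_v}(g-f_\infty)(t)\big\|_{L^2_{z,v}}^2\le e^{C_0L}\epsilon\,t^{-1/2}.\tag{6}$$

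*(b) Any classical solution $(f',F')$ on $[T,\infty)$ satisfying (5) and $\sup_t\mathcal E_3[F'-F]<\infty$ equals $(f,F)$.*

*(c) If (3) holds, then $\sup_{t\ge T}\mathcal E_8[F-F^{\rm as}]\lesssim L^2$. If moreover $T=2$, then*

$$\int\langle x\rangle^{2+2k}\,|\nabla_{t,x}^k(F-\bar F)|^2(2,x)\,dx\lesssim L^2\qquad(k\le N).$$

### 1.2. Why this contains Theorem 1.8 of [1]

*Smallness.* The hypothesis in [1] is $C_\Lambda\epsilon\le\varepsilon_0\log T$, with $C_\Lambda=\exp\exp(C\sqrt\Lambda)$. We may take $\varepsilon_0=1$ and even $C_\Lambda=e^{C\sqrt\Lambda}$. Indeed, $\epsilon\le\log T$ gives $e^{C_0\sqrt\epsilon}\lesssim\sqrt T/\log T$, so

$$e^{C_0L}\epsilon\,T^{-1/2}\lesssim e^{C_0\sqrt\Lambda}\,\epsilon/\log T.$$

For large $C$ this implies (4). With (1) and (6), it also bounds the squared weighted norms of $g$ by $C_\Lambda\epsilon$.

*Energies.* The two field energies in [1] are $\mathcal E_7[H]$ and the conformal energy of $\max(u,1)\nabla_{t,x}\mathcal L_{Z^\gamma}H$, where $H=F-F^{\rm as}$ and $|\gamma|=7$. By (8) below, both are $\lesssim\mathcal E_8[H]$. They are bounded by $\Lambda$ in [1], under the standing assumption $\epsilon\le\Lambda$ of [1, §6]. In that case $L^2\le2\Lambda$.

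*Uniqueness.* A solution in the class of [1] satisfies the hypotheses of (b). The energy condition follows from (c). The weighted $H^8$ bound on $g$ turns pointwise convergence into uniform convergence.

*A necessary correction.* The hypothesis on $\underline\alpha^\infty$ is printed in [1] with the weight $\langle u\rangle^2\log^2(1+\langle u\rangle)$ for every $i$. The factor $\langle u\rangle^{2i}$ in (2) is missing there, although the proof uses it [1, §§4.2, 8.2].

Without this factor the statement is false. Take $f_\infty=0$ and $\underline\alpha^\infty=\langle u\rangle^{-2}\sin(u)\,b(\omega)$ with $b\ne0$ smooth. These data satisfy (3) and the printed hypothesis. A uniform bound on $\mathcal E_1[F]$ would bound $\|\langle u\rangle^2\nabla F(t)\|_{L^2}$, by (8). Letting $t\to\infty$ would give $\langle u\rangle^2\partial_u\underline\alpha^\infty\in L^2$, which fails. We therefore restore the factor. We do not need the logarithm.

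### 1.3. What is new

The contribution is the proof. We write $F=F^0+F^{\rm rad}+G$ and $f=f^a+h$, where $F^0$, $F^{\rm rad}$ and $f^a$ are explicit, and solve for the decaying remainders.

- Lemma 5 estimates $G$ with no loss of derivatives, using only Plancherel's theorem, Hardy's inequality and the basic energy inequality. It replaces the Glassey–Strauss decomposition of $\nabla F$ used in [1].
- Since $h$ decays, we can commute with the unmodified symmetries and apply Grönwall's inequality on each characteristic. This replaces the commutator calculus in modified coordinates, the two-variable Grönwall lemma and the study of the limiting flow.
- Explicit formulas replace the backward scattering theory for Maxwell's equations and the null-frame analysis of $F^{\rm as}$.

As by-products, existence and uniqueness hold without the constraints, $g$ converges in the top-order norm, and a single exponential suffices in the smallness condition.

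Several ideas are borrowed. Subtracting a comoving Coulomb field is familiar for a single charge [12]. The resulting gain of a derivative is the nonresonance phenomenon of [9, 4, 16]. The plane-wave formula is classical [13], and the splitting into advanced and outgoing fields is used systematically in [10]. The lifted vector fields come from [7]. The null structure of the Lorentz force, and the use of different weights for translations and homogeneous vector fields, come from [1, 2].

## 2. Preliminaries

Implicit constants depend only on $N$. In §§2–6, $L$ may be any number $\ge\sqrt{\Lambda+\epsilon}$. We write $A\lessapprox B$ for $A\le e^{CL}B$, and $u_+=\max(u,0)$. Bounds on derivatives of top order hold almost everywhere.

**Symmetries.** On distribution functions we use $\hat Z=Z$ for translations, and

$$\hat\Omega_{ij}=\Omega_{ij}+v_i\partial_{v_j}-v_j\partial_{v_i},\qquad\hat\Omega_{0k}=\Omega_{0k}+v^0\partial_{v_k},\qquad\hat S=S+2.$$

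On fields we use the Lie derivative of the Faraday form, except that scaling acts by $S+1$. For a word $\beta$ in the vector fields, $\phi^\beta$ and $F^\beta$ denote the resulting derivatives, and $\beta_H$ is the number of homogeneous letters.

Poincaré and scaling invariance give two facts. First, if $F$ has source $J(\phi)$, then $F^\beta$ has source $J(\phi^\beta)$. Second,

$$\mathbf T_0\phi^\beta+\sum_{\gamma\sqcup\kappa=\beta}K_{F^\gamma}\cdot\nabla_v\phi^\kappa=\tilde Z^\beta\,\mathbf T_F\phi.\tag{7}$$

The sum runs over splittings of $\beta$ into two subwords. Here $\tilde S=\hat S+1$, $\tilde\Omega_{0k}=\hat\Omega_{0k}+\hat v_k$, and $\tilde Z=\hat Z$ otherwise.

**The quantity $W$.** Up to signs, $W(F)=(F,i_SF,i_S{*F})$. Each $[Z,S]$ is zero or a translation, so $W_n(F)\approx\sum_{|\gamma|\le n}|W(F^\gamma)|$. For $t\ge1$,

$$\langle u\rangle|F|+\sigma|E+\omega\times B|\lesssim|W(F)|\lesssim\sigma|F|,\qquad\langle u\rangle\,W_n(\nabla_{t,x}F)\lesssim W_{n+1}(F).\tag{8}$$

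The first statement follows from

$$|W(F)|^2=(1+t^2+r^2)|F|^2-4t\,x\cdot(E\times B),\qquad r(E+\omega\times B)=tE+x\times B-uE.$$

The second follows from $W(\partial F)=\partial W(F)+O(|F|)$ and $\langle u\rangle|\partial\psi|\lesssim\sum_Z|Z\psi|$.

The Klainerman–Sobolev inequality [11], $\sigma\langle u\rangle^{1/2}|\psi|\lesssim\sum_{|\gamma|\le2}\|Z^\gamma\psi(t)\|_{L^2}$, gives

$$W_n(F)\lesssim\sigma^{-1}\langle u\rangle^{-1/2}\,\mathcal E_{n+2}[F]^{1/2}.\tag{9}$$

We set $\|G\|_n=\sup_{t\ge T}\mathcal E_n[G](t)^{1/2}$.

**Weights on phase space.** Let

$$\eta=\frac1{8(N+13)},\qquad\ell=t^\eta+|z|,\qquad\zeta=\langle v\rangle^2\ell.$$

Since $|z|\le\sigma\le2t+|z|$ and $u\ge t/(2\langle v\rangle^2)-|z|$, we have

$$\sigma^\eta\lesssim\ell\lesssim\sigma,\qquad\sigma\lesssim t\langle z\rangle,\qquad\sigma\lesssim\zeta\langle u_+\rangle.\tag{10}$$

The map $v\mapsto z$ has Jacobian $t^3\langle v\rangle^{-5}$, and its image is a ball of radius $t$. Hence, for $t\ge2$ and uniformly in $x$,

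$$\big\|\langle z\rangle^{-3/2}\langle v\rangle^{-3}\big\|_{L^2_v}\lesssim t^{-3/2}\sqrt{\log t}\lesssim t^{-11/8}.\tag{11}$$

Define the pointwise norm

$$|\phi|_n=\sum_{|\beta|\le n}\ell^{-\beta_H}|\phi^\beta|,$$

applied componentwise to vectors. It satisfies $|\phi\psi|_n\lesssim|\phi|_n|\psi|_n$.

In the coordinates $(t,z,v)$, spatial translations and rotations keep their form. The operators $\partial_t$, $S$ and $\hat\Omega_{0k}$ become

$$\partial_t-\hat v\cdot\nabla_z,\qquad t\partial_t+z\cdot\nabla_z,\qquad v^0\partial_{v_k}+\hat v_k\,t\partial_t+z_k(\partial_t-\hat v\cdot\nabla_z).\tag{12}$$

These relations can be solved successively for $\partial_t$, $t\partial_t$ and $v^0\partial_v$. Since $\langle z\rangle\le\ell$, an equivalent norm is obtained in these coordinates by giving weight $1$ to each $\partial_t$ or $\partial_z$, and weight $\ell^{-1}$ to each $t\partial_t$ or $v^0\partial_v$.

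## 3. Two explicit fields

### 3.1. The radiation

For a function $\psi(u,\omega)$ and a tangent field $a(u,\omega)$, define

$$\mathcal R\psi(t,x)=-\frac1{2\pi}\int_{\mathbb S^2}\partial_u\psi(t-x\cdot\omega,\omega)\,d\omega,\qquad F[a]=\big(\mathcal Ra,\ \mathcal R(\omega\times a)\big).$$

As a superposition of transverse plane waves, $F[a]$ solves the vacuum Maxwell equations.

**Lemma 1.** *Let $a$ satisfy (2). Then $r\underline\alpha(F[a])(r+u,r\omega)\to-2a(u,\omega)$. For $t\ge1$,*

$$W_{N-3}(F[a])\lesssim\sqrt\Lambda\,\sigma^{-1}\langle u_+\rangle^{-1/2},\qquad\sum_{|\gamma|\le N}\|\langle u_+\rangle Z^\gamma F[a]\|_{L^2_x}\lesssim\sqrt\Lambda.$$

*If $\int a\,du=0$, then also $\mathcal E_N[F[a]]\lesssim\Lambda$.*

*Proof.* We use three properties of $\mathcal R$.

*Pointwise formula.* Let $x=r\theta$, and let $\bar\psi(u,\mu)$ be the mean of $\psi(u,\cdot)$ on the circle $\omega\cdot\theta=\mu$. Integration by parts in $\mu$ gives

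$$r\mathcal R\psi=\psi(t-r,\theta)-\psi(t+r,-\theta)-\int_{-1}^1(\partial_\mu\bar\psi)(t-r\mu,\mu)\,d\mu,\tag{13}$$

where $|\partial_\mu\bar\psi(u,\mu)|\le(1-\mu^2)^{-1/2}\|\nabla_\omega\psi(u,\cdot)\|_\infty$.

*$L^2$ bounds.* If $\tilde\psi$ is the Fourier transform of $\psi$ in $u$, then

$$\mathcal R\psi=-\frac{i}{4\pi^2}\iint\lambda\,e^{i\lambda(t-x\cdot\omega)}\,\tilde\psi(\lambda,\omega)\,d\lambda\,d\omega.\tag{14}$$

Plancherel's theorem in polar coordinates gives $\|\mathcal R\psi(t)\|_{L^2}\lesssim\|\psi\|_{L^2}$. On $\{t-r>U\}$, only the values of $\psi$ on $\{u>U\}$ enter. Summing over dyadic $U$ gives $\|\langle u_+\rangle\mathcal R\psi(t)\|_{L^2}\lesssim\|\langle u\rangle\psi\|_{L^2}$.

*Commutation.* With integrands evaluated at $u=t-x\cdot\omega$, the divergence theorem on the sphere gives

$$\int x_\perp\,\partial_u\psi\,d\omega=\int(\nabla_\omega-2\omega)\psi\,d\omega.\tag{15}$$

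Consequently $\mathcal R$ commutes with rotations, and $\partial_t$, $\partial_{x_k}$, $S$, $\Omega_{0k}$ act on $\psi$ respectively as

$$\partial_u,\qquad-\omega_k\partial_u,\qquad u\partial_u-1,\qquad(\nabla_\omega)_k-\omega_k(u\partial_u+1).$$

Let $D$ denote any of $\partial_u$, $u\partial_u$, $\nabla_\omega$. By (2) and Sobolev's inequality on dyadic intervals in $u$,

$$\|\langle u\rangle D^{\le N}\nabla_\omega^{\le1}a\|_{L^2}\lesssim\sqrt\Lambda,\qquad|D^{\le N-2}\nabla_\omega^{\le1}a|\lesssim\sqrt\Lambda\,\langle u\rangle^{-3/2}.$$

The weighted $L^2$ bound follows. The limit follows from (13) and dominated convergence.

For $F[a]=(E,B)$ we have

$$x\cdot E=-\frac1{2\pi}\int x_\perp\cdot\partial_ua\,d\omega,\qquad tE+x\times B=-\frac1{2\pi}\int\big(u\,\partial_ua+\omega\,(x_\perp\cdot\partial_ua)\big)\,d\omega.$$

The dual components are obtained by replacing $a$ with $\omega\times a$. Put $A=\int_u^\infty a\,du'$. By (15), $W(F[a])=\mathcal R\psi$, where $\psi$ is a combination of $a$, $ua$, $A$ and $\nabla_\omega A$ with coefficients polynomial in $\omega$. Therefore

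$$|D^{\le N-2}\psi|\lesssim\sqrt\Lambda\,\langle u_+\rangle^{-1/2},\qquad|\partial_uD^{\le N-3}\psi|\lesssim\sqrt\Lambda\,\langle u\rangle^{-3/2}.$$

The bound on $W_{N-3}$ follows from (13) when $r\ge t/2$, and from the definition of $\mathcal R$ when $r\le t/2$.

Finally, if $\int a\,du=0$, then $A$ vanishes at both ends of the line. Hardy's inequality then gives $\|D^{\le N}\psi\|_{L^2}\lesssim\sqrt\Lambda$. ∎

From now on, $F^{\rm rad}=F[-\tfrac12\underline\alpha^\infty]$.

### 3.2. The Coulomb field

Attach to each particle its boosted Coulomb field:

$$\mathcal C\phi(t,x)=\iint F_v(x-y)\,\phi(t,y,v)\,dy\,dv.$$

Let $\mathcal M(E,B)=(\operatorname{curl}B,-\operatorname{curl}E)$. Since $F_v(x-t\hat v)$ has current $\hat v\,\delta(x-t\hat v)$, we have $\operatorname{div}\mathcal C\phi=(\rho(\phi),0)$ and

$$(\partial_t-\mathcal M)\,\mathcal C\phi=-(j(\phi),0)+\mathcal C\,\mathbf T_0\phi.\tag{16}$$

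In Fourier variables, with $\omega=\xi/|\xi|$ and $\mu=\omega\cdot\hat v$,

$$\widehat{F_v}(\xi)=\frac i{|\xi|}\,\frac{(\mu\hat v-\omega,\ \omega\times\hat v)}{1-\mu^2}.\tag{17}$$

Fix a smooth radial function $\varphi$ of integral $1$, supported in the unit ball. Set

$$f^0=m(v)\,\varphi(z),\qquad F^0=\mathcal Cf^0=\varphi*_xF^s.$$

Then $\mathbf T_0f^0=0$, and $F^0$ has source $J(f^0)$.

**Lemma 2.** *For $t\ge1$, $|\gamma|\le N$ and $|\kappa|\le N+1$,*

$$|(F^0)^\gamma|\lesssim\sqrt\epsilon\,\sigma^{-2},\qquad|(v^0\partial_v)^\kappa\mathbb F|\lesssim\sqrt\epsilon,\qquad\big|F^0-t^{-2}\mathbb F(v)\big|_N\lesssim\sqrt\epsilon\,\zeta\,t^{-3}.$$

*Proof.* A solution of $\mathbf T_0\phi=0$ defines a measure on timelike lines, independently of the inertial frame, and $\mathcal C\phi$ is the superposition of their Coulomb fields. This construction commutes with the symmetries, so $(F^0)^\gamma=\mathcal C\big((f^0)^\gamma\big)$. We have

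$$|F_v(y)|\lesssim v^0|y|^{-2},\qquad\int v^0|(f^0)^\gamma|\,dv\lesssim\sqrt\epsilon\,t^{-3}\mathbf 1_{r\le2t}.$$

The first bound follows, since $|x|^{-2}*(t^{-3}\mathbf 1_{r\le2t})\lesssim\sigma^{-2}$.

The same argument applies to $F^s$. Boosts and rotations replace $m$ by $\partial_{v_k}(v^0m)$ and $(v_i\partial_{v_j}-v_j\partial_{v_i})m$, while $SF^s=-2F^s$. Thus $|Z^\gamma F^s|\lesssim\sqrt\epsilon\,\sigma^{-2}$ for words of at most $N+1$ homogeneous letters.

Each translation is a combination of homogeneous vector fields with coefficients $t/(t^2-r^2)$ and $x_k/(t^2-r^2)$. On $\{u\ge1\}$, these coefficients and all their $Z$-derivatives are $O(1/u)$. Hence, for all words with $|\gamma|\le N$,

$$|Z^\gamma\nabla F^s|\lesssim\sqrt\epsilon\,u^{-1}\sigma^{-2}\qquad(u\ge1).\tag{18}$$

Let $w=\theta(z-y)$, with $0\le\theta\le1$ and $|y|\le1$. In the coordinates $(t,z,v)$, the operators $t\partial_t$ and $v^0\partial_{v_k}$ act on a function $\psi(t,t\hat v+w)$ by replacing $\psi$ with

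$$(S-w\cdot\nabla)\psi\qquad\text{and}\qquad\big(\Omega_{0k}-\hat v_k(S-w\cdot\nabla)-w_k\partial_t\big)\psi.$$

The case $\theta=0$ gives the second bound. In general, since $|w|\le\ell$,

$$|\psi(t,t\hat v+w)|_N\lesssim\sum_{|\gamma|\le N}|Z^\gamma\psi|(t,t\hat v+w).$$

If $t\le8\zeta$, the third bound follows from the first two. Otherwise $t-|t\hat v+w|\ge t/(4\langle v\rangle^2)\ge1$, and we apply (18) to

$$F^0-t^{-2}\mathbb F(v)=\int_0^1\!\!\int\varphi(y)\,(z-y)\cdot\nabla F^s(t,t\hat v+w)\,dy\,d\theta.\qquad∎$$

## 4. The Vlasov equation

**Lemma 3.** *Suppose that $W_k(F)\lesssim L/\sigma$ for some $k\ge1$. Let $n\le N$ and $w=\ell^p\langle v\rangle^q$, with $p\ge n$ and $q\ge0$ fixed. If $\mathbf T_Fh=-R$ and $h$ vanishes for large $t$, then along characteristics*

$$\big(w|h|_n\big)(t)\lessapprox\int_t^\infty w\Big(|R|_n+\sum_{k<|\gamma|\le n}\sigma\,|F^\gamma|\,|h|_{n-k}\Big)ds.$$

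*For $n=0$ it suffices that $h\to0$ uniformly as $t\to\infty$.*

*Proof.* Along a characteristic, $\sigma$ increases and

$$2\dot u=2(1-\omega\cdot\hat v)=|\hat v-\omega|^2+\langle v\rangle^{-2}.$$

Therefore

$$\nu:=\sigma^{-1-\eta}+\dot u\,\langle u\rangle^{-1-\eta}\qquad\text{satisfies}\qquad\int_t^\infty\nu\,ds\lesssim1.$$

Put $b=\sigma^{-1}+\sqrt{\dot u}/\langle u\rangle$. Then

$$b^2\lesssim\nu,\qquad b/v^0\lesssim\sigma^\eta\nu,\qquad 1/(v^0\langle u\rangle)\lesssim b.$$

Writing $K_F=(E+\omega\times B)+(\hat v-\omega)\times B$ and using (8), we get $|K_F|\lesssim b\,|W(F)|$ for any field. For $|\gamma|\le k$ we conclude that

$$|K_F|\lesssim L\nu,\qquad\frac{\sigma|K_{F^\gamma}|}{v^0}\lesssim\begin{cases}L\sigma^\eta\nu&\text{in all cases,}\\ L\nu&\text{if $\gamma\neq\emptyset$ and $\gamma_H=0$.}\end{cases}\tag{19}$$

In the last case we used the extra factor $\langle u\rangle^{-1}$ supplied by (8).

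Fix $t$. For $s\ge t$, define the increasing weight

$$\lambda(s)=\sigma(s)^\eta+|z(t)|.$$

We have $|\dot v|=|K_F|$ and $|\dot z|\le\sigma|K_F|/v^0$. So (19) and (10) give

$$\langle v(t)\rangle\lesssim L\langle v(s)\rangle,\qquad\ell(t)\le\lambda(s)\lesssim L\,\ell(s),\qquad\lambda\lesssim\sigma.\tag{20}$$

If $n=0$, then $h(t)=\int_t^\infty R\,ds$, and (20) proves the claim.

In general, let $Y=\sum_{|\beta|\le n}\lambda^{p-\beta_H}|h^\beta|$. Since $\lambda$ increases and $p\ge n$,

$$Y(s)\le\int_s^\infty\sum_{|\beta|\le n}\lambda^{p-\beta_H}|\mathbf T_Fh^\beta|\,ds'.$$

Expand $\mathbf T_Fh^\beta$ by (7), and use

$$v^0|\nabla_v\phi|\lesssim\sum_i|\hat\Omega_{0i}\phi|+\sigma|\nabla_{t,x}\phi|.\tag{21}$$

A term with $1\le|\gamma|\le k$ contributes at most a constant times

$$\frac{\sigma|K_{F^\gamma}|}{v^0}\,\lambda^{-\gamma_H}\,Y\lesssim L\nu Y,$$

by (19) and $\lambda\ge\sigma^\eta$. By (20) and (21), a term with $|\gamma|>k$ contributes $\lessapprox\ell^p\sigma|F^\gamma||h|_{n-k}$. The source contributes $\lessapprox\ell^p|R|_n$. Grönwall's inequality and (20) finish the proof. ∎

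The approximate solution is

$$f^a=f_\infty\big(z-c(v)\log t,\ v\big).$$

By Lemma 2, up to $N+1$ derivatives $v^0\partial_v$ of $c$ are $O(L)$. Also $\log t\lesssim t^\eta\le\ell$. Hence the shifts $z\mapsto z\pm c(v)\log t$ change $\ell$ and $|\cdot|_N$ by factors $\lessapprox1$. Using $\ell\lesssim Lt^\eta\langle z-c\log t\rangle$, (1) and the choice of $\eta$, we obtain, in the coordinates $(t,z,v)$,

$$|f^a|_N+|\nabla_{z,v}f^a|_N\lessapprox\sqrt\epsilon\;t^{1/8}\,\ell^{-N-12}\langle v\rangle^{-25}.\tag{22}$$

**Proposition 4.** *Let $F=F^0+F^{\rm rad}+G$, where $\|G\|_{n+2}\le L$ and $1\le n\le N-3$. There is a unique solution $f=f_G$ of $\mathbf T_Ff=0$ such that $h=f-f^a\to0$ uniformly. It satisfies*

$$\ell^{N+21/2}\langle v\rangle^{22}|h|_n\lessapprox\sqrt\epsilon\,t^{-3/8}.\tag{23}$$

*If $\|G\|_N\le L$, then also*

$$\big\|\ell^{N+8}\langle v\rangle^{15}|h|_N\big\|_{L^2_{x,v}}\lessapprox\sqrt\epsilon\,t^{-1/4}.\tag{24}$$

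*Proof.* The difference of two such solutions is constant on characteristics and tends to zero, which proves uniqueness.

Put $H_k=\sum_{|\gamma|\le k}|(F^{\rm rad}+G)^\gamma|$. Lemmas 1 and 2, with (8)–(10), give

$$W_n(F)\lesssim L/\sigma,\qquad H_n\lesssim L\sigma^{-1}\langle u_+\rangle^{-3/2}\lesssim L\,\zeta^{3/2}t^{-5/2}.\tag{25}$$

In the coordinates $(t,z,v)$, the definition of $c$ gives

$$R:=\mathbf T_Ff^a=K_F\cdot\nabla_vf^a-t\,(\nabla_v\hat v)K_{F-t^{-2}\mathbb F}\cdot\nabla_zf^a.$$

By Lemma 2 and (22), for $k\le N$,

$$|R|_k\lessapprox\sqrt\epsilon\;t^{1/8}\ell^{-N-12}\langle v\rangle^{-25}\big(tH_k+\zeta t^{-2}\big).\tag{26}$$

In particular,

$$\ell^{N+21/2}\langle v\rangle^{22}|R|_n\lessapprox\sqrt\epsilon\,t^{-11/8}.$$

We may therefore define $h=\int_t^\infty R\,ds$ along characteristics.

To estimate $h$, multiply $R$ by a cutoff $\chi(t/\tau)$. This preserves (26), uniformly in $\tau$. The resulting solutions vanish for large $t$, have the local regularity of $F$ and $R$ by linear transport theory, and converge uniformly to $h$ as $\tau\to\infty$. So we may apply Lemma 3. With $k=n$ it gives (23).

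Now let $\|G\|_N\le L$. The function $P=\langle u_+\rangle H_N$ satisfies

$$\|P\|_{L^2_x}\lesssim L,\qquad\sigma H_N\lesssim\zeta P,\qquad\sigma|F^\gamma|\lesssim\zeta P+L/\sigma\quad(|\gamma|\le N).\tag{27}$$

Apply Lemma 3 with $n=N$, $k=N-3$ and $w=\ell^{N+8}\langle v\rangle^{15}$. The factor $|h|_3$ is controlled by (23). With (26) and (27), the integrand is

$$\lessapprox\sqrt\epsilon\,\Big(s^{1/8}\,\ell^{-3/2}\langle v\rangle^{-5}P+s^{-11/8}\,\ell^{-5/2}\langle v\rangle^{-7}\Big).$$

By (11), its $L^2_{x,v}$ norm is $\lessapprox\sqrt\epsilon\,s^{-5/4}$. The flow preserves Lebesgue measure, so Minkowski's inequality gives (24). ∎

## 5. The Maxwell equations

Suppose that $J(\phi)$ is conserved and that $\|\sigma J(\phi)(t)\|_{L^2}=O(t^{-1/4})$. The advanced potential

$$(A^0,A)(t)=\int_t^\infty\frac{\sin((s-t)|\nabla|)}{|\nabla|}\,J(\phi)(s)\,ds$$

converges in $\dot H^1$ and satisfies the Lorenz condition. Thus

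$$\mathcal G\phi=(-\nabla A^0-\partial_tA,\ \operatorname{curl}A)$$

solves Maxwell's equations with source $J(\phi)$ and tends to zero in $L^2$. By energy conservation, it is the only such solution.

If the derivatives of $\phi$ up to order $|\beta|$ satisfy the same assumptions, then

$$(\mathcal G\phi)^\beta=\mathcal G(\phi^\beta).\tag{28}$$

Indeed, the advanced solution operator commutes with the symmetries on sources that vanish for large $t$. Cutting off $J$ by $\chi(t/\tau)$ creates commutator errors of size $O(\tau^{-1/4})$ in $L^1_tL^2_x$.

The energy inequality alone gives $\|\mathcal G\phi\|_{L^2}=O(t^{-1/4})$. The next lemma gains a full power of $\sigma$ without differentiating $\phi$.

**Lemma 5.** *Suppose that $\mathbf T_0\phi+\nabla_v\cdot\Phi=0$ for $t\ge T$, and that*

$$\big\|\langle z\rangle^2\langle v\rangle^9\big(\langle z\rangle|\phi|+\sigma^2|\Phi|\big)\big\|_{L^2_{x,v}}\le\delta\,t^{1/8},\tag{29}$$

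$$\lim_{t\to\infty}\int\langle v\rangle^2\Big|\int\phi\,dx\Big|\,dv=0.\tag{30}$$

*Then $\|\sigma\,\mathcal G\phi(t)\|_{L^2}\lesssim\delta\,t^{-1/4}$.*

*Proof.* Unmarked norms are in $L^2(\mathbb R^3)$. Write $[\psi]=\big\|\int\langle v\rangle^6|\psi|\,dv\big\|$. By Cauchy–Schwarz, (11) and (29),

$$[\langle z\rangle\phi]+t\,[\sigma\Phi]\lesssim\delta\,t^{-5/4}.\tag{31}$$

In particular, $\mathcal G\phi$ is defined.

*Step 1: bounds for $\mathcal C$.* We claim that

$$\|\nabla_x\mathcal C\psi\|\lesssim[\psi],\qquad\|\mathcal C\psi\|+\|\mathcal C\nabla_v\psi\|\lesssim[\,|x|\psi\,].\tag{32}$$

By (17), both $|\xi|\widehat{F_v}$ and $|\xi|\nabla_v\widehat{F_v}$ are finite sums of terms $b_1(\omega)b_2(v)(1-\mu^2)^{-2}$, with $b_1,b_2$ bounded. Separate the variables:

$$(1-\mu^2)^{-2}=\sum_{n\ge0}(n+1)\,\big\langle\omega^{\otimes2n},\hat v^{\otimes2n}\big\rangle.$$

Here $|\omega^{\otimes2n}|=1$ and

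$$|\hat v^{\otimes2n}|\le e^{-n/\langle v\rangle^2}\lesssim\langle v\rangle^6(n+1)^{-3}.$$

Apply Plancherel's theorem to the tensor-valued functions $\psi_n=\int\hat v^{\otimes2n}b_2\,\psi\,dv$, and sum in $n$. This gives the first bound. For the second, integrate by parts in $v$ and use Hardy's inequality $\||\xi|^{-1}\widehat{\psi_n}\|\lesssim\||x|\psi_n\|$.

*Step 2: the field is close to its Coulomb part.* By (16),

$$(\partial_t-\mathcal M)(\mathcal G\phi-\mathcal C\phi)=\mathcal C(\nabla_v\cdot\Phi).$$

By (31) and (32), the right side has norm $\lesssim\delta t^{-9/4}$, and $\|\mathcal C\phi\|\lesssim\delta t^{-1/4}\to0$. The energy inequality, integrated from infinity, gives

$$\|\mathcal G\phi-\mathcal C\phi\|\lesssim\delta\,t^{-5/4}.$$

*Step 3: the Coulomb part is almost self-similar.* Since $S=t\mathbf T_0+z\cdot\nabla_x$,

$$(S+3)\phi=\nabla_x\cdot(z\phi)-t\,\nabla_v\cdot\Phi.$$

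The kernel $F_v$ is homogeneous of degree $-2$, so $(S+2)\mathcal C=\mathcal C(S+3)$. Hence (31) and (32) give

$$\|(S+2)\,\mathcal C\phi\|\lesssim\delta\,t^{-5/4}.$$

For $U(t,y)=t^2\,\mathcal C\phi(t,ty)$, this says that $\|\partial_tU\|\lesssim\delta t^{-7/4}$. Thus $U(t)$ has a limit in $L^2$. To identify it, write

$$\widehat U(t,\xi)=\iint\widehat{F_v}(\xi)\,e^{-i\xi\cdot\hat v}\,e^{-i\xi\cdot z/t}\,\phi\,dx\,dv.$$

Fix $\xi\ne0$, and note that $|\widehat{F_v}(\xi)|\lesssim\langle v\rangle^2/|\xi|$. Replacing $e^{-i\xi\cdot z/t}$ by $1$ costs $O(\delta t^{-7/8})$, by (29). What remains tends to zero, by (30).

So the limit vanishes, and $\|U(t)\|\lesssim\delta t^{-3/4}$. Equivalently, $\|\mathcal C\phi\|\lesssim\delta t^{-5/4}$. With Step 2,

$$\|\mathcal G\phi\|\lesssim\delta\,t^{-5/4}.$$

*Step 4: the exterior weight.* The weight $w=\min((r-t)_+,k)$ is bounded and satisfies $|\nabla_{t,x}w|\lesssim1$ and $w\le|z|$. The energy inequality for $w\,\mathcal G\phi$ gives

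$$\|w\,\mathcal G\phi(t)\|\lesssim\int_t^\infty\big(\|\mathcal G\phi\|+[\,|z|\phi\,]\big)\,ds\lesssim\delta\,t^{-1/4}.$$

Let $k\to\infty$ and use $\sigma\le2t+(r-t)_+$. ∎

## 6. Proof of (a) and (b)

The ball $\mathcal B=\{G:\|G\|_N\le L\}$ is complete for the norm $\|\cdot\|_0$, by weak compactness. Define

$$\Psi(G)=\mathcal G(f_G-f^0).$$

If $G$ is a fixed point, then $(f_G,\ F^0+F^{\rm rad}+G)$ solves the Vlasov–Maxwell system.

**$\Psi$ preserves $\mathcal B$.** Let $f=f_G$ and $|\beta|\le N$. By (7) and $\nabla_v\cdot K_F=0$, the pair

$$\phi=(f-f^0)^\beta,\qquad\Phi=\sum_{\gamma\sqcup\kappa=\beta}K_{F^\gamma}f^\kappa$$

satisfies the equation in Lemma 5. From (22)–(24),

$$\|\ell^8\langle v\rangle^{15}f^\kappa\|_{L^2_{x,v}}\lessapprox\sqrt\epsilon\,t^{1/8}\quad(|\kappa|\le N),\qquad\ell^{10}\langle v\rangle^{22}|f^\kappa|\lessapprox\sqrt\epsilon\,t^{1/8}\quad(|\kappa|\le N-3).\tag{33}$$

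The same bounds hold for $f^0$, and this controls $\phi$ in (29). The terms of $\Phi$ are of two kinds.

- If $|\gamma|\le N-3$, then $\sigma^2|F^\gamma|\lesssim L\zeta$, by (25), (8) and (10). We use the $L^2$ bound in (33).
- Otherwise $|\kappa|\le2$, and $\sigma^2|F^\gamma|\lesssim L+t\ell\zeta P$ by (27). We use the pointwise bound in (33), together with (11).

Hence (29) holds with $\delta\lessapprox\sqrt\epsilon$.

For (30), the contribution of $h^\beta$ tends to zero by (24). The function $f^a-f^0$ has zero integral in $z$, for all $t$ and $v$. By (12), every term of every $\hat Z$ preserves this property, except $z_k\partial_t=t^{-1}z_k(t\partial_t)$. The factor $t^{-1}$ survives all further differentiations. Thus, by (1),

$$\Big|\int(f^a-f^0)^\beta\,dx\Big|\lessapprox t^{-1}(\log t)^C\langle v\rangle^{-25},$$

and (30) holds.

Lemma 5, (28) and (8) now give

$$\mathcal E_N[\Psi(G)](t)^{1/2}\lessapprox\sqrt\epsilon\,t^{-1/4}.\tag{34}$$

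By (4), with $C_0$ large, $\Psi(G)\in\mathcal B$.

**$\Psi$ is a contraction.** This step uses only $\|G_i\|_3\le L$. Let $H=G_1-G_2$ and $\phi=f_1-f_2$, where $f_i=f_{G_i}$. Then $\phi\to0$ uniformly, and

$$\mathbf T_{F_1}\phi=-K_H\cdot\nabla_vf_2.$$

By (21), (10) and (8), the right side is $O(\zeta\,|W(H)|\,|f_2|_1)$. Lemma 3 with $n=0$, together with (22), (23) and (11), gives

$$\|\ell^3\langle v\rangle^{11}\phi\|_{L^2_{x,v}}\lessapprox\sqrt\epsilon\,t^{-1/4}\|H\|_0.$$

Apply Lemma 5 with $\Phi=K_{F_1}\phi+K_Hf_2$. Since

$$\sigma^2|F_1|\lesssim L\zeta,\qquad\sigma^2|H|\lesssim t\ell\zeta\,|W(H)|,$$

its hypotheses hold with $\delta\lessapprox\sqrt\epsilon\,\|H\|_0$. Therefore

$$\|\Psi(G_1)-\Psi(G_2)\|_0=\|\mathcal G(f_1-f_2)\|_0\le e^{CL}\sqrt\epsilon\;T^{-1/4}\,\|G_1-G_2\|_0.\tag{35}$$

By (4), with $C_0$ large, the constant is at most $1/2$.

**Proof of (a).** Let $G$ be the fixed point. The solution is classical, by (9) and (23). The function $g-f_\infty$ is $h$ composed with the shift $z\mapsto z+c\log t$. So (23) gives uniform convergence, and (24) gives (6), by the equivalence of norms following (12).

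Along outgoing null rays, $rF^0\to0$ by Lemma 2, and $rG\to0$ by (9) and (34). Lemma 1 then gives the second limit in (5). The $L^2$ bounds on $F$ follow from Lemmas 1 and 2 and (34).

**Proof of (b).** Let $H=F'-F$ and $G'=G+H$. Increase $L$ so that $\|G'\|_3\le L$. By Proposition 4, $f'=f_{G'}$.

By (8) and (9), $r|H|\lesssim L\langle u\rangle^{-3/2}$. Applying (8) to $H$ and to its dual also gives

$$r|H|\lesssim r|\underline\alpha(H)|+|W(H)|,$$

which tends to zero along every outgoing null ray. Dominated convergence in $(u,\omega)$ shows that $\|H(t)\|_{L^2}\to0$. Hence $H=\mathcal G(f'-f)$.

Now (35), applied on $[T',\infty)$ with $T'$ large, shows that the two solutions agree there. On $[T,T']$, the field $F'$ and $\|\langle v\rangle^2\nabla_vf\|_{L^\infty_xL^2_v}$ are bounded. So the energy

$$e(t)=\|\langle v\rangle^2(f'-f)\|^2_{L^2}+\|H\|^2_{L^2}$$

satisfies $|e'|\le C'e$ for some constant $C'$. Since $e(T')=0$, it vanishes identically. ∎

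## 7. Proof of (c)

**Step 1: solving the constraints.** We show that (3) is equivalent to

$$M(\omega)=\frac1{2\pi}\int\frac{\hat v_\perp}{1-\omega\cdot\hat v}\,m(v)\,dv.\tag{36}$$

Write $E_r=\omega\cdot E$. Gauss's law and the radial part of Ampère's law give

$$(\partial_r-\partial_t)(r^2E_r)=r^2(\rho+\omega\cdot j)+r\operatorname{div}_\omega\underline\alpha.$$

For $F^s$, the function $r^2E_r$ is homogeneous of degree zero. At $t=1$ the identity therefore becomes

$$\partial_r(r^2E^s_r)=r^2\varrho+\frac r{1+r}\operatorname{div}_\omega\underline\alpha(F^s).$$

Integrating over $0<r<1$ gives

$$\operatorname{div}I=2E^s_r(1,\omega)-2\int_0^1s^2\varrho(s\omega)\,ds.$$

The dual computation gives $\operatorname{curl}I=0$, because $x\cdot B^s=0$. By the formula for $E_v$, the constraints thus say that $\operatorname{curl}M=0$ and

$$\operatorname{div}M=\frac Q{2\pi}-2E_r^s(1,\omega)=\frac1{2\pi}\int\Big(1-\frac1{(v^0-v\cdot\omega)^2}\Big)m(v)\,dv.$$

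The field $\hat v_\perp/(1-\omega\cdot\hat v)=-\nabla_\omega\log(1-\omega\cdot\hat v)$ is curl free and has divergence $1-(v^0-v\cdot\omega)^{-2}$. A tangent field on $\mathbb S^2$ is determined by its divergence and curl, so (36) follows.

**Step 2: the tails at spatial infinity cancel.** Put

$$\varphi_1(u)=\int_{\mathbb R^2}\varphi(u,y')\,dy',\qquad a^0=-\tfrac12M(\omega)\,\varphi_1(u),\qquad F^1=F^0+F[a^0].$$

The field $a^0$ satisfies (2) up to a constant, and $-\frac12\underline\alpha^\infty-a^0$ has zero integral in $u$. Lemma 1 and $G\in\mathcal B$ give

$$\sup_{t\ge T}\mathcal E_N[F-F^1]\lesssim L^2.\tag{37}$$

By (14), the Fourier transform of $\mathcal R(b(\omega)\varphi_1(u))$ at $t=0$ is

$$2\pi i\,\hat\varphi(\xi)\,|\xi|^{-1}\big(b(\omega)-b(-\omega)\big),\qquad\omega=\xi/|\xi|.$$

With (36) and (17), we obtain

$$\widehat{F^1}(0,\xi)=\frac{i\hat\varphi}{|\xi|}\int\frac{(\mu\hat v-\omega,\ \omega\times\hat v)-(\mu\hat v_\perp,\ \omega\times\hat v)}{1-\mu^2}\,m\,dv=\Big(-\frac{iQ\hat\varphi\,\omega}{|\xi|},\ 0\Big).$$

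So $F^1(0)$ is the electrostatic field of the radial charge $Q\varphi$. The source of $F^1$ is supported in $r\le t+1$. By Newton's theorem and finite speed of propagation,

$$F^1=(Qx/4\pi r^3,\ 0)\qquad\text{for }r>t+1.\tag{38}$$

Suppose that $T=2$. At $t=2$, (8) gives

$$\langle x\rangle^{1+k}|\nabla_{t,x}^k(F-F^1)|\lesssim W_k(F-F^1),$$

which is controlled by (37). By (38), the derivatives of $F^1-\bar F$ at $t=2$ are supported in $r\le4$. Up to order $N$, they are $O(L)$ in $L^2$ by Lemmas 1 and 2. This proves the second assertion of (c).

**Step 3: comparison with $F^{\rm as}$.** By (37), it remains to show that $H=F^1-F^{\rm as}$ satisfies $\mathcal E_8[H]\lesssim L^2$.

A derivative in $\hat v$ is $\langle v\rangle^2$ times a bounded combination of the operators $v^0\partial_v$. So (1) gives

$$|\nabla^k\varrho(\hat v)|\lesssim\sqrt\epsilon\,\langle v\rangle^{2k-20}\qquad(k\le9),$$

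and $\|\varrho\|_{W^{9,\infty}(\mathbb R^3)}\lesssim\sqrt\epsilon$. The source of $H$ is $J_H=\varphi*J^s-J^s$. By the mean value theorem,

$$|Z^\gamma J_H|\lesssim\sqrt\epsilon\,t^{-4}\,\mathbf 1_{r\le t+1}\qquad(|\gamma|\le8).$$

For $r>t+1$, the field $H$ is the difference of two electrostatic fields with the same total charge, by (38). Hence $W_8(H)(1,x)\lesssim\sqrt\epsilon\,r^{-2}$ for $r\ge3$. On $r\le3$, Lemmas 1 and 2 and the regularity of $\varrho$ bound $W_8(H)(1,\cdot)$ in $L^2$. Thus $\mathcal E_8[H](1)\lesssim L^2$.

Finally, we use the classical conformal energy inequality, obtained from the multiplier $(1+t^2+r^2)\partial_t+2tr\partial_r$; see [6]. For any Maxwell field $F$ with source $J$, it reads

$$\|W(F)(t)\|_{L^2}\le\|W(F)(1)\|_{L^2}+C\int_1^t\|\sigma J(s)\|_{L^2}\,ds.$$

Applied to $H^\gamma$ for $|\gamma|\le8$, it gives

$$\mathcal E_8[H](t)^{1/2}\lesssim L+\sqrt\epsilon\int_1^\infty s^{-3/2}\,ds\lesssim L.$$

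This completes the proof of the theorem. ∎
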